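\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Id}{\mathbb I}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\rr}{\mathfrak r}
\newcommand{\tU}{\widetilde U}
\allowdisplaybreaks

\begin{document}
\title{Global solutions without symmetry to the vacuum free boundary problem of the isentropic compressible Navier--Stokes equations with constant viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
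We study a finite mass of viscous isentropic gas expanding into vacuum in dimension $d=2,3$. The shear and bulk viscosities are positive constants, and the free boundary is stress free. For every $\gamma>1$, we prove global existence and uniqueness, without symmetry, for a gas of small density and zero angular momentum. The initial profile may be close to any conormally smooth radial profile in a ball, or close in $L^2$ to a constant in any smooth domain. Physical vacuum is allowed in both cases. We also determine the large-time behavior. The diameter grows exactly like $t^{1/(d\gamma)}$, the rescaled density tends to a constant, and the rescaled domain converges to a smooth limit which need not be a ball. The main difficulty is a vacuum layer that collapses onto the free boundary. We control it by conormal estimates whose growth rate does not depend on the number of derivatives.
\end{abstract}

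\noindent\textbf{AMS Subject Classification 2020:} 35Q30, 35R35, 76N06, 76N10.

\section{Introduction}

A viscous isentropic gas that occupies a bounded domain $\Omega_t\subset\R^d$, $d\in\{2,3\}$, and is surrounded by vacuum obeys
\begin{equation}\label{cns}
\begin{cases}
\varrho_t+\Div(\varrho u)=0&\text{in }\Omega_t,\\
\varrho(u_t+u\cdot\nabla u)=\Div\big(S(\nabla u)-\varrho^\gamma\Id\big)&\text{in }\Omega_t,\\
\big(S(\nabla u)-\varrho^\gamma\Id\big)\mathbf n=0&\text{on }\partial\Omega_t,
\end{cases}
\end{equation}
and $\partial\Omega_t$ moves with the gas. Here $\varrho$ is the density, $u$ is the velocity, $\mathbf n$ is the outer normal, $\gamma>1$, and $S(A)=\mu(A+A^T)+\lambda(\tr A)\Id$. We assume that the shear and bulk viscosities are positive constants:
\begin{equation}\label{visc}
\mu>0,\qquad \zeta:=2\mu+d\lambda>0.
\end{equation}

For densities bounded away from zero, local existence for free boundary problems of this kind goes back to Tani \cite{Tani} and Secchi and Valli \cite{SV}. If an external pressure or surface tension acts on the boundary, the system has an equilibrium. Global solutions near it were constructed by Zaj\k{a}czkowski \cite{Zaj}, Solonnikov and Tani \cite{ST}, and Shibata \cite{Shibata}. Problem \eqref{cns} has no equilibrium, and its global theory has relied on symmetry. Luo, Xin and Yang \cite{LXY} studied the regularity and expansion of the interface in one dimension; see also Zeng \cite{Zeng}. Kong, Li and Liang \cite{KLL} constructed spherically symmetric weak solutions and estimated their expansion rate. The closest result to ours is due to Liu \cite{Liu}, who obtained global spherically symmetric strong and classical solutions of \eqref{cns} with small energy. He allows both a density jump and a physical vacuum, which means that $\varrho^{\gamma-1}$ vanishes like the distance to the boundary. For radial viscous stars, Cao \cite{Cao} observed that the expansion rate depends on whether the bulk viscosity vanishes.

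Without symmetry, Gui, Wang and Wang \cite{GWW} proved local well-posedness for the viscous physical vacuum problem by means of conormal derivatives. Global results are known for other models. Had\v zi\'c and Jang \cite{HJ} and Shkoller and Sideris \cite{SS} treated the Euler equations near expanding affine motions. Zhang, Zhao and Zhu \cite{ZZZ} recently did so for viscosities that degenerate like a power of the density greater than one. Viscous stars near a rotating equilibrium are considered in \cite{Stars}. In these works the density keeps its profile, up to an affine change of variables and a small error.

To our knowledge, global existence for \eqref{cns}--\eqref{visc} without symmetry has been open, both with a density jump and with a physical vacuum. We prove it here for a gas of small density and identify the asymptotic state. In contrast to the results just mentioned, the density forgets its initial profile.

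\subsection*{Notation}
\begin{itemize}
\item $(\nabla u)_{ij}=\partial_ju^i$, $(\Div G)^i=\partial_jG_{ij}$, $x\wedge z=x\otimes z-z\otimes x$, and $\nu=2\mu+\lambda>0$.
\item $\Omega$ is a smooth bounded domain. The function $\phi\in C^\infty(\overline\Omega)$ satisfies $0<\phi\le1$ in $\Omega$, and $\phi=0$, $\nabla\phi\ne0$ on $\partial\Omega$. For the unit ball, $\phi=1-|y|^2$.
\item We put $\partial_{d+1}:=0$ and
\[
\xi_0=(\nabla\phi,\phi),\quad N_0=\frac{\xi_0}{|\xi_0|},\quad \Pi_0=\Id-N_0\otimes N_0,\quad Y_i=\sum_j(\Pi_0)_{ij}\partial_j\quad(1\le i\le d+1).
\]
The $Y_i$ are tangent to $\partial\Omega$ and generate all smooth vector fields tangent to $\partial\Omega$. Near the boundary they are equivalent to the tangential derivatives together with $\phi\partial_\phi$.
\item $Y_0$ is a weighted time derivative, specified below. For a word $I=(i_1,\dots,i_k)$ we write $Y^I=Y_{i_k}\cdots Y_{i_1}$ and $|I|=k$. The number of zeros in $I$ is $\#I$, and $I$ is \emph{spatial} if $\#I=0$.
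\item Given $\alpha\ge0$, we put $\theta=\frac1{32(1+\alpha)}$ and $b=\frac12-\theta$.
\end{itemize}

The initial data are described by a number $\varrho_*>0$, a diffeomorphism $X_0$ of $\overline\Omega$ onto its image, a profile $\rho_0$ and a vector field $u_0$:
\begin{equation}\label{data}
\Omega_0=X_0(\Omega),\qquad \varrho(X_0(y),0)\det\nabla X_0(y)=\varrho_*\rho_0(y),\qquad u(\cdot,0)=\varrho_*^\gamma u_0 .
\end{equation}
Given $\alpha\ge0$ and a sequence $K=(K_j)_{j\ge0}$ of positive numbers, we assume
\begin{gather}
K_0^{-1}\phi^\alpha\le\rho_0\le K_0,\qquad |Y^I\log\rho_0|\le K_{|I|}\quad(I\text{ spatial},\ |I|\ge1),\label{rho0}\\
\|X_0\|_{C^j(\overline\Omega)}+\|u_0\|_{C^j(\R^d)}\le K_j\quad(j\ge0),\label{u0}\\
\int_\Omega\rho_0X_0\,dy=0,\qquad\int_\Omega\rho_0u_0(X_0)\,dy=0,\qquad\int_\Omega\rho_0X_0\wedge u_0(X_0)\,dy=0.\label{mom}
\end{gather}
The first two conditions in \eqref{mom} fix the Galilean frame. The third says that the angular momentum vanishes. We consider two kinds of \emph{reference pairs} $(\Omega,\bar\rho_0)$:
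\begin{itemize}
\item[(A)] $\Omega$ is any smooth bounded domain with $\int_\Omega y\,dy=0$, and $\bar\rho_0\equiv1$;
\item[(B)] $\Omega$ is the unit ball, and $\bar\rho_0$ is any radial function satisfying \eqref{rho0}.
\end{itemize}

A solution is described by its flow map $\Phi$, through $\Omega_t=\Phi(\Omega,t)$, $u\circ\Phi=\partial_t\Phi$ and $(\varrho\circ\Phi)\det\nabla\Phi=\varrho_*\rho_0$. The last two lines of \eqref{cns} are tested with $H^1(\Omega_t)$. We call a solution \emph{regular} on $[0,T]$ if the maps $\Phi(\cdot,t)$ are uniformly bi-Lipschitz with positive Jacobian and if, with $u^0$ the initial velocity as a function of $y$, $w=\partial_t\Phi-u^0$ and $Y_0=t\partial_t$,
\begin{equation}\label{reg}
\sup_{0<t\le T}t^{\frac13}\|Y^Iw\|_{W^{1,\infty}(\Omega)}+\int_0^Tt^{-2b}\Big(\|Y^Iw\|_{H^1(\Omega)}^2+t^{-1}\|\sqrt{\rho_0}\,Y^Iw\|_{L^2(\Omega)}^2\Big)dt<\infty
\end{equation}
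for every word $I$. For $t>0$, a regular solution is $C^\infty$ inside the gas, has a Lipschitz velocity, and has a $C^\infty$ free boundary.

Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $\gamma>1$, and assume \eqref{visc}. Fix $\alpha$, $K$, a reference pair $(\Omega,\bar\rho_0)$ and a number $\eta>0$. There is $\delta>0$ such that, if the data satisfy \eqref{rho0}--\eqref{mom} and
\begin{equation}\label{small}
\varrho_*+\|X_0-\mathrm{id}\|_{C^1(\overline\Omega)}+\|\rho_0-\bar\rho_0\|_{L^2(\Omega)}\le\delta,
\end{equation}
then \eqref{cns}, \eqref{data} has a unique solution that is regular on $[0,T]$ for every $T<\infty$. Put
\[
a(t)=\big(1+d\gamma\zeta^{-1}\varrho_*^\gamma\,t\big)^{1/(d\gamma)} .
\]
There are $\kappa>0$ and $X_\infty:\overline\Omega\to\R^d$ such that, whenever $a(t)\ge2$,
\begin{gather}
\|Y^I(a^{-1}\Phi-X_\infty)\|_{L^\infty(\Omega)}\le C_Ia^{-\kappa}\quad\text{for every spatial word }I,\label{asy1}\\
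\varrho\le C\varrho_*a^{-d},\qquad\big\|\varrho_*^{-1}a^d\varrho(a\,\cdot,t)-1\big\|_{L^2(a^{-1}\Omega_t)}\le Ca^{-\kappa},\label{asy2}\\
\|\nabla u\|_{L^\infty(\Omega_t)}\le\frac Ct,\qquad\Big\|u-\frac{a'}{a}x\Big\|_{L^\infty(\Omega_t)}\le Ca'a^{-\kappa}.\label{asy3}
\end{gather}
The restriction of $X_\infty$ to $\partial\Omega$ is a smooth embedding. Its image bounds a domain $\Omega_\infty$ of volume $\int_\Omega\rho_0$, and
\begin{equation}\label{asy4}
\|X_\infty-r_\infty\,\mathrm{id}\|_{C^1(\partial\Omega)}\le\eta,\qquad\text{where } r_\infty^d|\Omega|=\int_\Omega\bar\rho_0\,dy .
\end{equation}
\end{theorem}

\begin{remark}
No compatibility condition is imposed, so the gas may be released from rest. Case {\rm(B)} includes $\bar\rho_0=(1-|y|^2)^{1/(\gamma-1)}$. Case {\rm(A)} includes density jumps. It also includes the physical vacuum profiles $\rho_0=(\phi/(\phi+h))^{1/(\gamma-1)}$ for small $h$, since these satisfy \eqref{rho0} uniformly in $h\in(0,1]$. By \eqref{asy4}, every smooth bounded domain is, up to an arbitrarily small $C^1$ error, the limit shape of a solution.
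\end{remark}

\begin{remark}
The number $\delta$ depends on only finitely many $K_j$. The smallness of $\varrho_*$ is used through $\varrho_*^{\gamma+1}(\operatorname{diam}\Omega)^2$, which is invariant under the scaling of Lei and Xin \cite{LeiXin}. We do not treat large densities, zero bulk viscosity or nonzero angular momentum. Formally, rotation produces a stress of order $a^{-d-2}$, which would dominate the pressure when $\gamma>1+2/d$. In the radial case, \cite{Liu} allows rougher data than we do.
\end{remark}

We outline the proof. After rescaling by $a(t)$, inertia carries a small and decaying coefficient, and the density relaxes to $1$. If the density vanishes on the boundary, a layer forms whose thickness tends to zero. We therefore work with conormal derivatives, as in \cite{GWW,MR}. The Lagrangian fields $Y_i$ need not stay uniformly Lipschitz in the moving domain, because the layer is sheared as it collapses. We replace them by projected derivatives, in the spirit of \cite{CL}, built from the transported covector $(\nabla\phi,\phi)$.

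We then split the velocity gradient into an explicit normal compression and a matrix $R$ (Lemma \ref{geom}). The matrix $R$ has one more derivative, and its trace is a multiple of the effective viscous flux of \cite{Hoff,Lions}. Pointwise decay of $R$ bounds the density and keeps the new fields uniformly Lipschitz. To obtain this decay, we show that an $L^2$ norm decays exponentially in the rescaled time, while every conormal norm grows at most at one fixed exponential rate (Proposition \ref{energy}). Interpolation closes the argument. Pairing low-order decay with high-order growth is an idea familiar from Guo and Tice \cite{GT}.

Section \ref{pre} contains the rescaling, the conormal calculus and the reference flows. Section \ref{proof} contains the local theory, the a priori estimates and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{pre}

Introduce the rescaled variables
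\[
\tau=\zeta\log a(t),\qquad\Phi=aX,\qquad\varrho(ax,t)=\varrho_*a^{-d}\rho(x,\tau),\qquad u(ax,t)=a'\,(x+\zeta v(x,\tau)).
\]
Put $\Omega(\tau)=X(\Omega,\tau)$, $D=\partial_\tau+v\cdot\nabla$, $q=\rho^\gamma$ and $\J=\det\nabla_yX$. We identify functions on $\Omega(\tau)$ and on $\Omega$ through $X$. Thus $D$ is the time derivative at fixed $y$, $DX=v$, and $\rho\J=\rho_0$. An unmarked $\nabla$ on $\Omega(\tau)$ is the gradient in $x$. Since $\zeta a'/a=\varrho_*^\gamma a^{-d\gamma}$ and $S(\Id)=\zeta\Id$, problem \eqref{cns} becomes
\begin{equation}\label{resc}
\begin{gathered}
D\rho+\rho\Div v=0,\qquad\eps\rho(Dv-c_1v-c_2x)=\Div\sigma,\qquad\sigma\mathbf n=0,\\
\sigma=S(\nabla v)-(q-1)\Id,\qquad\eps(\tau)=\varrho_*^{\gamma+1}e^{-(d\gamma+d-2)\tau/\zeta}.
\end{gathered}
\end{equation}
Here $c_1=(d\gamma-2)/\zeta$ and $c_2=(d\gamma-1)/\zeta^2$, and the initial velocity is $v_0(x)=u_0(x)-x/\zeta$. Testing \eqref{cns} with rigid motions and using \eqref{mom}, we get
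\begin{equation}\label{cons}
\int_{\Omega(\tau)}\rho v\,dx=0,\qquad\int_{\Omega(\tau)}\rho\,x\wedge v\,dx=0 .
\end{equation}

We put $\vt=1-e^{-\tau}$ and $Y_0=\vt D=\partial_s$, where $s=\log(e^\tau-1)$. In the local theory we use instead $\vt=t$ and $s=\log t$. A \emph{window} is a time interval of length one in $s$.

Cover $\Omega$, with bounded overlap, by finitely many interior cubes and by the cells $\{y'\in Q',\ 2^{-n-2}<\phi<2^{-n}\}$ of finitely many boundary charts $(y',\phi)$. On the boundary cells we use the coordinates $(y',\log\phi)$. The product of a cell and a window is called a \emph{cube} $Q$. In these coordinates all cubes have unit size, and the norms of $H^k(Q)$ and $W^{k,\infty}(Q)$ are uniformly equivalent to those defined by the words $Y^I$. On a fixed window $\mathcal I$ we write
\begin{gather*}
\|f\|_k^2=\sum_{|I|\le k}\int_{\mathcal I}\!\int_\Omega|Y^If|^2dy\,ds,\qquad|f|_k=\sum_{|I|\le k}\sup_{\Omega\times\mathcal I}|Y^If|,\\
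\|f\|_*^2=\int_{\mathcal I}\|f\|_{H^1(\Omega)}^2ds,\qquad[f]^2=\sup_{0<r\le1}\frac1r\int_{\mathcal I}\!\int_{\{\phi\le r\}}|f|^2dy\,ds .
\end{gather*}

\begin{lemma}\label{interp}
For $j\ge0$ and $k\ge j+3$,
\begin{gather}
\|f\|_j\le C\|f\|_0^{1-\frac jk}\|f\|_k^{\frac jk},\qquad|f|_j\le C[f]^{1-\frac{j+3}k}|f|_k^{\frac{j+3}k},\label{int1}\\
|f|_j^2\le C\|f\|_*\|f\|_{2j+6}.\label{int2}
\end{gather}
The first inequality remains true if $dy$ is multiplied by a weight that is uniformly comparable to a constant on each cube. Moreover, let $0<t,\eps\le1$ and assume \eqref{rho0}. If $\|f\|_*+\|f\|_{4j+12}\le t^{b-1/2}$ and $\sqrt\eps\|\sqrt{\rho_0}f\|_0\le t^b$, then
\begin{equation}\label{int3}
\sqrt\eps\,|f|_j\le Ct^{3\theta}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{int1}, interpolate on each cube. Then use H\"older's inequality for the sum over the cubes, or use $H^{j+3}(Q)\subset W^{j,\infty}(Q)$ and $\|f\|_{L^2(Q)}\le C[f]$.

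For \eqref{int2}, let $n=j+3$. It suffices to show $\|f\|_{H^n(Q)}^2\le C\|f\|_*\|f\|_{2n}$. This is clear on interior cubes. Consider a boundary cube on which $\phi\sim r$. Derivatives in $z=(s,y')$ alone are bounded by the trace inequality
\[
\sup_\phi\|f\|_{H^n_z}^2\le C\|f\|_{H^1_\phi L^2_z}\|f\|_{L^2_\phi H^{2n}_z}.
\]
Every other derivative is a derivative of order at most $n-1$ of $f_1=\phi\partial_\phi f$. We have $\|f_1\|_{L^2(Q)}\le Cr^{1/2}\|f\|_*$ and $\|f_1\|_{H^{2n-2}(Q)}\le Cr^{-1/2}\|f\|_{2n}$, and we interpolate between them.

For \eqref{int3}, split $\Omega$ at $\phi=r$ to get $\|f\|_0^2\le Cr^{-\alpha}\|\sqrt{\rho_0}f\|_0^2+Cr\|f\|_*^2$. The choice $r=t^{1/(1+\alpha)}$ gives $\sqrt\eps\|f\|_0\le Ct^{b-1/2+16\theta}$. Then $\sqrt\eps\|f\|_{2j+6}\le Ct^{b-1/2+8\theta}$ by \eqref{int1}. Finally, $\sqrt\eps|f|_j\le Ct^{b-1/2+4\theta}=Ct^{3\theta}$ by \eqref{int2}.
\end{proof}

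\begin{lemma}\label{product}
Suppose that $|Y^IV|\le C_*$ on a cube $Q$ for $1\le|I|\le2$. Let $1\le|I_i|\le k-1$, $|J|\le k-1$ and $|I_1|+\dots+|I_p|+|J|\le k+1$. Then
\[
\|Y^{I_1}V\cdots Y^{I_p}V\,Y^Jf\|_{L^2(Q)}\le C\|f\|_{H^{k-1}(Q)}+C\|f\|_{W^{2,\infty}(Q)}\sum_{1\le|I|\le k-1}\|Y^IV\|_{L^2(Q)},
\]
where $C$ depends on $k$ and $C_*$. If $f=1$ and $p\ge1$, the first term on the right may be omitted.
\end{lemma}

\begin{proof}
If at most one factor carries three or more derivatives, estimate one factor of highest order in $L^2$ and the others in $L^\infty$. Otherwise, estimate the factors with at most two derivatives in $L^\infty$, and regard the others as derivatives of $Y^2V$ or $Y^2f$. Their total order is at most $k-3$. Now apply the Gagliardo--Nirenberg--Moser inequality
\[
\Big\|\prod_i\partial^{\beta_i}f_i\Big\|_{L^2(Q)}\le C\sum_i\|f_i\|_{H^{k-3}(Q)}\prod_{l\ne i}\|f_l\|_{L^\infty(Q)},\qquad\sum_i|\beta_i|\le k-3.\qedhere
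\]
\end{proof}

From now on, an equation $\eps\rho Dz=\Div G+\eps\rho h$ includes its natural boundary condition. That is, $\int\eps\rho(Dz-h)\cdot\psi+\int G:\nabla\psi=0$ for all $\psi\in H^1(\Omega(\tau))$.

\begin{lemma}\label{commute}
Let $D\rho=-\rho\Div v$ and $\eps\rho Dz=\Div G+\eps\rho h$. Let $Z$ be a Lipschitz vector field tangent to the boundary, and let $Z_0=\vt D$. If the terms below are square integrable, then
\begin{align*}
\eps\rho D(Zz)={}&\Div\big(ZG+(\Div Z)G-G\nabla Z^T\big)\\
&+\eps\rho\big(Zh+(Z\log\rho+\Div Z)(h-Dz)+[D,Z]z\big),\\
\eps\rho D(Z_0z)={}&\Div\big(Z_0G+\vt(\Div v)G-\vt G\nabla v^T+(\vt'-\vt\eps'/\eps)G\big)+\eps\rho(Z_0h+\vt'h).
\end{align*}
\end{lemma}

\begin{proof}
For the first identity, use the test function $-Z\psi$ with $\psi$ smooth, and integrate $Z$ by parts. There is no boundary term. For the second, multiply the weak form by $\vt/\eps$, take $\psi$ with $D\psi=0$, and differentiate in time.
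\end{proof}

Next we introduce the geometric quantities. We regard $\phi$ as a function on $\Omega(\tau)$, so that $D\phi=0$. Let $A$ be $\nabla v$ extended by zero to a $(d+1)\times(d+1)$ matrix, and let $\mathbb F=\operatorname{diag}(\nabla_yX,1)$. Define
\begin{gather*}
\xi=(\nabla_x\phi,\phi),\qquad N=\frac{\xi}{|\xi|},\qquad\ell=\log|\xi|,\qquad\Pi=\Id-N\otimes N,\qquad Z_i=\sum_j\Pi_{ij}\partial_{x_j},\\
M=\Pi\,\mathbb F^{-T},\qquad M'=\Pi_0\mathbb F^T,\qquad R=A-\frac{q-1}{\nu}N\otimes N,\qquad B=A\Pi=R\Pi .
\end{gather*}
We write $Z=(Z_1,\dots,Z_{d+1})$ and $\partial_N=N\cdot\nabla$, and we put $Z_0=Y_0$. The $Z_i$ are tangent to the boundary, since $Z\phi=-\phi\,\Pi e_{d+1}$.

\begin{lemma}\label{geom}
We have $Z=MY$ and $Y=M'Z$. With $\Gamma=(N\otimes N)B-B^T$,
\begin{gather}
DN=-B^TN,\qquad DM=\Gamma M,\qquad DM'=M'B^T,\qquad[D,Z]=\Gamma Z,\label{ode1}\\
D\log\rho=-\frac{q-1}\nu-\tr R,\qquad D(\ell-\log\rho)=\tr R-N\cdot RN,\label{ode2}\\
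\partial_jN=Z_jN+N_j\,(Z\ell+\Pi e_{d+1}),\label{gradN}\\
|\nabla R|\le C\big(|\Div\sigma|+|Z\nabla v|+|Zq|+|q-1|\,|\nabla N|\big).\label{gradR}
\end{gather}
\end{lemma}

\begin{proof}
Since $\xi=\mathbb F^{-T}\xi_0$, we have $M\xi_0=0$ and $M'\xi=0$. This gives $Z=MY$ and $Y=M'Z$. Identities \eqref{ode1} and \eqref{ode2} follow from $D\mathbb F=A\mathbb F$, $D\xi=-A^T\xi$ and $[D,Y_i]=0$ for $i\ge1$. The symmetry of $\nabla^2\phi$ gives
\[
\partial_N\xi=\nabla|\xi|-N_{d+1}\xi+|\xi|e_{d+1}.
\]
Hence $\partial_NN=Z\ell+\Pi e_{d+1}$, and \eqref{gradN} follows from $\partial_j=Z_j+N_j\partial_N$.

To prove \eqref{gradR}, write $\equiv$ for equality up to terms bounded by $C(|ZA|+|Zq|+|q-1||\nabla N|)$. Clearly $ZR\equiv0$. Since $\partial_lA_{ij}=\partial_jA_{il}$, we have $\partial_NA\equiv((\partial_NA)N)\otimes N$. Therefore
\[
\partial_NR\equiv z\otimes N,\qquad z=(\partial_NA)N-\nu^{-1}(\partial_Nq)N .
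\]
The matrix $\hat\sigma=\mu(A+A^T)+(\lambda\tr A-q+1)\Id$ has divergence $(\Div\sigma,0)$, and
\[
\Div\hat\sigma\equiv(\partial_N\hat\sigma)N\equiv\mu z+(\mu+\lambda)(z\cdot N)N .
\]
The linear map of $z$ on the right is symmetric, with eigenvalues $\mu$ and $\nu$. This proves \eqref{gradR}.
\end{proof}

Finally, we solve \eqref{resc} with $\eps=0$ for the reference pairs. A bar marks the quantities attached to this flow.

\begin{lemma}\label{reference}
For each reference pair there is a flow $\bar X$, with $\bar X(\cdot,0)=\mathrm{id}$ and density $\bar\rho_0/\bar\J$, such that
\[
\Div\bar\sigma=0,\qquad\bar\sigma\mathbf n=0,\qquad\int_\Omega\bar\rho_0\bar v\,dy=0,\qquad\bar X\wedge\bar v=0 .
\]
On $\partial\Omega$ we have $\bar X=r(\tau)y$, where $r$ is continuous and positive and $r(\tau)\to r_\infty$. The matrices $\nabla_y\bar X$, $(\nabla_y\bar X)^{-1}$, $\nabla_y\bar v$ and $\nabla_y\bar R$ are bounded on bounded time intervals. For all $j$ and all spatial $I$,
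\begin{equation}\label{refdecay}
\|D^jY^I(\bar R,\bar v)\|_{L^\infty}\le C_{j,I}e^{-\tau/\nu}.
\end{equation}
\end{lemma}

\begin{proof}
In case (A), take $\bar X=y$. In case (B), let $\mathcal V(p)$ be the mean of $(1+p\bar\rho_0^\gamma)^{1/\gamma}$ over $\Omega$. Put $\varkappa=2(d-1)\mu/\zeta$, so that $1+\varkappa=d\nu/\zeta$. Define $p(\tau)$, $\beta(\tau)$ and $F(\tau)$ by
\[
\int_0^p\mathcal V^{\gamma\varkappa}=\frac{e^{d\gamma\tau/\zeta}-1}{1+\varkappa},\qquad\beta=e^{-d\tau/\zeta}\mathcal V(p)^\varkappa,\qquad F=1+\nu\frac{\beta'}\beta,
\]
and set
\[
\bar\J=\beta(1+p\bar\rho_0^\gamma)^{1/\gamma},\qquad\Theta(y,\tau)=d\int_0^1\bar\J(ry,\tau)r^{d-1}dr,\qquad\bar X=\Theta^{1/d}y .
\]
Then $\det\nabla\bar X=\bar\J$ and $\bar v=\omega\bar X$, where $\omega=D\Theta/(d\Theta)$. From $p'=\gamma\beta^{-\gamma}/\nu$ we get $\nu\Div\bar v=\bar q-1+F$. As $\bar v$ is curl free, $\Div\bar\sigma=\nabla F=0$. On the boundary,
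\[
\bar\sigma\mathbf n=(F-2(d-1)\mu\omega)\mathbf n,\qquad d\,\omega=(\log(\beta\mathcal V(p)))'.
\]
The definition of $\beta$ then gives $\bar\sigma\mathbf n=0$.

The function $f(x)=(1+x)^{1/\gamma}-x^{1/\gamma}$ is bounded on $(0,\infty)$, and so is every $(x\partial_x)^jf$. By \eqref{rho0},
\[
(1+p\bar\rho_0^\gamma)^{1/\gamma}=p^{1/\gamma}\bar\rho_0+O(1),
\]
where the error stays bounded under repeated application of $p\partial_p$ and the $Y_i$. Consequently, for $\tau\ge1$ and some $c>0$,
\[
p=ce^{\gamma\tau/\nu}(1+O(e^{-\tau/\nu})),\qquad\beta^\gamma p=\frac{\gamma p}{\nu p'}=1+O(e^{-\tau/\nu}),
\]
and these expansions may be differentiated. Hence $F$, $\bar\J-\bar\rho_0$, $\omega$ and $\bar v$ are $O(e^{-\tau/\nu})$, together with all their derivatives $D^jY^I$. Also $\Theta$ is bounded above and below. This proves \eqref{refdecay} for $\bar v$, and for $\bar R$ on compact subsets of $\Omega$.

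Near the boundary, with $e_r=(y/|y|,0)$,
\[
\bar R=\omega\big(\operatorname{diag}(\Id,0)-d\,e_r\otimes e_r\big)+\frac F\nu e_r\otimes e_r+\frac{\bar q-1}{\nu}\big(e_r\otimes e_r-\bar N\otimes\bar N\big).
\]
The vector $\bar N$ is parallel to $(\Theta^{1-1/d}\nabla_y\phi,\phi\bar\J)$. So the last bracket is $\phi\bar\J$ times a matrix all of whose derivatives $D^jY^I$ are bounded. Since $\bar\J(\bar q-1)=\nu D\bar\J-F\bar\J$, we obtain \eqref{refdecay}. The factor $\phi$ and the Lipschitz continuity of $\omega$ give the bound on $\nabla_y\bar R$. The remaining statements follow from the formulas and from $\bar\J\ge\beta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout, $C_0$ denotes constants that do not depend on the order of differentiation, while $C$ and $C_k$ may depend on it. We begin with a local existence theorem that can be restarted at positive times.

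\begin{proposition}\label{local}
Let $\varrho_*>0$ and assume \eqref{rho0}. Let $\Phi_0$ be a bi-Lipschitz map with positive Jacobian, and assume that Korn's inequality
\[
\|\nabla z\|_{L^2}\le C_*(\|\nabla z+\nabla z^T\|_{L^2}+\|z\|_{L^2})
\]
holds on $\Phi_0(\Omega)$. Suppose that $u^0$, $Y^I\nabla\Phi_0$ and $Y^I\nabla u^0$ are bounded for all spatial $I$. Then \eqref{cns} has a unique regular solution on some interval $[0,T_0]$, with initial position $\Phi_0$ and initial velocity $u^0$. The time $T_0$ depends only on the equation, $\Omega$, $\varrho_*$, $\alpha$, $K$, $C_*$, the bi-Lipschitz constant and finitely many of these bounds.
\end{proposition}

\begin{proof}
In this proof $\nabla=\nabla_y$ and $Y_0=t\partial_t$. The Lagrangian equation is $\varrho_*\rho_0\partial_t^2\Phi=\Div\Sigma(\nabla\Phi,\nabla\partial_t\Phi)$, where
\[
\Sigma(H,P)=\big[S(PH^{-1})-(\varrho_*\rho_0/\det H)^\gamma\Id\big]\operatorname{cof}H=:\mathbb A(H)P+\rho_0^\gamma\,\mathbb B(H).
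\]
Put $\mathbb A_0=\mathbb A(\nabla\Phi_0)$. Korn's inequality and the splitting in the proof of \eqref{int3} give
\begin{equation}\label{garding}
\|z\|_{H^1}^2\le C_0\int\mathbb A_0\nabla z:\nabla z+C_0\int\rho_0|z|^2 .
\end{equation}

\emph{The linear problem.} Consider
\begin{equation}\label{linear}
\varrho_*\rho_0\partial_tw=\Div(\mathbb A_0\nabla w+G),\qquad w(0)=0 .
\end{equation}
Suppose first that $G$ vanishes near $t=0$ and that all $Y^IG$ are square integrable. The variational theory of parabolic equations gives a solution with $\partial_t^jw\in L^2(0,T;H^1)$ for all $j$. Regard \eqref{linear} as an elliptic problem at fixed time, and take difference quotients along the flows of the $Y_i$. This gives $\partial_t^jY^Iw\in L^2(0,T;H^1)$ for all $j$ and $I$.

Apply Lemma \ref{commute} on the fixed domain, with $v=0$ and $Z=Y_i$. For $|I|=k$, the function $Y^Iw$ solves an equation of the form \eqref{linear}, with two changes. The flux is $\mathbb A_0\nabla Y^Iw+Y^IG$ plus terms of order at most $k-1$ in $(\nabla w,G)$. There is also a force, a combination with bounded coefficients of terms $t^{-1}\rho_0Y^Jw$ with $|J|\le k$. If $|J|=k$ in such a term, then $\#J=\#I+1$.

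For a constant $L=L(k)\ge1$, define
\begin{align*}
\mathcal N_k(w)^2&=\sum_{|I|\le k}L^{\#I}\int_0^Tt^{-2b}\big(\|Y^Iw\|_{H^1}^2+t^{-1}\|\sqrt{\rho_0}Y^Iw\|_{L^2}^2\big)dt,\\
\mathcal M_k(G)^2&=\sum_{|I|\le k}L^{\#I}\int_0^Tt^{-2b}\|Y^IG\|_{L^2}^2dt,
\end{align*}
and put $\mathcal N_{-1}=\mathcal M_{-1}=0$. Test the equation for $Y^Iw$ with $L^{\#I}t^{-2b}Y^Iw$ and sum. The derivative of $t^{-2b}$ produces the second term of $\mathcal N_k^2$, with coefficient $b\varrho_*$. This term absorbs the last term of \eqref{garding} if $T$ is small, independently of $k$. It also absorbs the forces with $|J|=k$, whose relative size is $C_kL^{-1/2}$, if $L$ is large. By induction on $k$,
\begin{equation}\label{lin1}
\mathcal N_k(w)\le C_0\mathcal M_k(G)+C_k\mathcal M_{k-1}(G).
\end{equation}
Cutting off $G$ near $t=0$ and passing to the limit extends \eqref{lin1} to all $G$ with finite norms $\mathcal M_k$.

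Let $\Sigma_0=\mathbb A_0\nabla w+G$, and let $N_0'$ consist of the first $d$ components of $N_0$. Since $\partial_j=Y_j+(N_0)_jN_0\cdot\nabla$,
\[
|\nabla(\Sigma_0N_0')|\le C\Big(\rho_0|\partial_tw|+|\Sigma_0|+\sum_i|Y_i\Sigma_0|\Big).
\]
On the window ending at $t$, we therefore have $\|\Sigma_0N_0'\|_*\le Ct^{b-1}$ and $\|\Sigma_0N_0'\|_k+\|w\|_k+\|w\|_*\le Ct^{b-1/2}$. By \eqref{int2},
\[
|\Sigma_0N_0'|_j+|w|_j\le C_jt^{b-3/4},
\]
where $C_j$ depends on finitely many $\mathcal M_k(G)$. Near the boundary the matrix $z\mapsto\mathbb A_0(z\otimes N_0')N_0'$ is uniformly positive. In the interior, $\nabla$ is a combination of the $Y_i$. So $\nabla w$ is a linear combination of $\Sigma_0N_0'$, the $Y_iw$ and $G$, and all conormal derivatives of the coefficients are bounded. Hence
\begin{equation}\label{lin2}
|Y^I\nabla w|\le C_kt^{b-3/4}+C_0|Y^IG|+C_k\sum_{|J|<k}|Y^JG|,\qquad|I|=k .
\end{equation}

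\emph{Iteration.} Start from $w^0=0$. Put $\Phi^n=\Phi_0+tu^0+\int_0^tw^n$, and let $w^{n+1}$ solve \eqref{linear} with
\[
G^n=(\mathbb A(\nabla\Phi^n)-\mathbb A_0)\nabla w^n+\Sigma(\nabla\Phi^n,\nabla u^0).
\]
Assume inductively that
\begin{equation}\label{picard}
\sum_{|I|\le2}|Y^I\nabla w^n|\le t^{-1/3}.
\end{equation}
Then $Y^I(\nabla\Phi^n-\nabla\Phi_0)=O(t^{2/3})$ and $Y^IG^n=O(1)$ for $|I|\le2$. Note that $Y_0\int_0^tf=\int_0^t(Y_0+1)f$. For any word $I$, the terms of highest order in $Y^IG^n$ are therefore bounded by
\begin{equation}\label{top}
C_0t^{2/3}|Y^I\nabla w^n|+C_0t^{-1/3}\int_0^t|Y^I\nabla w^n| .
\end{equation}
We estimate the other terms by Lemma \ref{product}, with $V=\nabla\Phi^n-\nabla\Phi_0$. The Cauchy--Schwarz inequality in time and \eqref{lin1} give
\[
\mathcal N_k(w^{n+1})\le C_0T^{2/3}\mathcal N_k(w^n)+C_k(1+\mathcal N_{k-1}(w^n)).
\]
For small $T$, independent of $k$, each $\mathcal N_k(w^n)$ is thus bounded in $n$. Since $\frac34-b<\frac13$, \eqref{lin2} gives \eqref{picard} for $w^{n+1}$ after we decrease $T$. By \eqref{lin2}, \eqref{top} and induction on $|I|$, every $t^{1/3}|Y^I\nabla w^n|$ is bounded in $n$ on the same interval. Finally,
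\[
\mathcal N_0(w^{n+1}-w^n)\le C_0T^{2/3}\mathcal N_0(w^n-w^{n-1}),
\]
so the sequence converges. The limit satisfies \eqref{reg}. The map $\Phi$ is bi-Lipschitz because $\nabla\Phi-\nabla\Phi_0$ is uniformly small, and the initial velocity is attained by \eqref{int3}.

\emph{Uniqueness.} Let $\Phi_1,\Phi_2$ be regular solutions with the same data, and let $z=\partial_t(\Phi_1-\Phi_2)$. For short times, \eqref{garding} gives
\[
\frac d{dt}\int\varrho_*\rho_0|z|^2+c\|z\|_{H^1}^2\le C\int\rho_0|z|^2+Ct^{-2/3}\Big(\int_0^t\|z\|_{H^1}\Big)^2 .
\]
So $z=0$ for short times. The argument can be repeated from any later time, since the domains $\Omega_t$ are smooth.
\end{proof}

We return to the rescaled variables. Let $[0,T^*)$ be the maximal interval on which the regular solution exists. Put
\[
w=v-v_0(X),\qquad m=\Big(\frac{\eps\rho}\vt\Big)^{1/2},\qquad g(\tau)=\tau^{-b}(1+\tau)^{-2}.
\]
This $w$ also satisfies \eqref{reg}. The functions $g$, $g^2$ and $\vt^{-1/2}g$ are integrable on $(0,\infty)$. The key estimate is
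\begin{equation}\label{boot}
\mathcal G(\tau):=\sum_{|I|\le2}\big\|\big(Y^I(R-\bar R),\,Y^I(v-\bar v),\,mY^Iw\big)\big\|_{L^\infty(\Omega)}\le\eta\,g(\tau),\qquad0<\tau\le T .
\end{equation}
By \eqref{reg} and \eqref{int3}, $\mathcal G=O(\tau^{-b+2\theta})$ as $\tau\to0$. So \eqref{boot} holds for small $T$.

The proof that \eqref{boot} holds for all $T<T^*$ consists of three propositions. Under \eqref{boot}, the first controls the density and the domain, and the second gives the energy estimates. The third improves \eqref{boot} by a factor $\frac12$. We assume $\delta\le\eta\le\eta_0$, where $\eta_0\le1$ is small and depends only on the equation and the reference pair. Unless stated otherwise, constants are independent of $T$, $\delta$, $\eta$ and the particular data.

\subsection{Upper bound of the density and control of the domain}

We collect the transported quantities in the vector
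\[
U=(X,N,M,M',\ell,\log\rho,E),\qquad E=\int_0^\tau R\,d\tau',\qquad\tU=U-U|_{\tau=0},
\]
where the integral is taken at fixed $y$. By \eqref{rho0} and \eqref{u0}, $Y^IU|_{\tau=0}$ is bounded for each spatial $I$ with $|I|\ge1$.

\begin{proposition}\label{point}
If \eqref{boot} holds, then for $0<\tau\le T$,
\begin{gather}
\rho+|X|+|M|+|M'|+|\nabla N|+\sum_{1\le|I|\le2}|Y^IU|\le C_0,\label{pt1}\\
C_0^{-1}\le\J|\xi|\le C_0,\qquad|\nabla_yX|+|(\nabla_yX)^{-1}|\le C_0e^{C_0\tau}.\label{pt2}
\end{gather}
The domain $\Omega(\tau)$ is the image of $\Omega$ under a uniformly bi-Lipschitz map of $\R^d$. For $z\in H^1(\Omega(\tau))$,
\begin{equation}\label{korn}
\|z\|_{H^1(\Omega(\tau))}^2\le C_0\Big(\int S(\nabla z):\nabla z\,dx+\Big|\int\rho z\,dx\Big|^2+\Big|\int\rho\,x\wedge z\,dx\Big|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{boot} and \eqref{refdecay}, $|Y^I(R,v)|\le C_0g$ for $|I|\le2$. The spatial $Y_i$ commute with $D$, and $B=R\Pi$. Gronwall's inequality in \eqref{ode1} therefore bounds $N,M,M'$ and their spatial conormal derivatives up to order two. The same is true of $X$, $E$ and the increment of $\ell-\log\rho$, by direct integration.

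By \eqref{ode2}, $D\log\rho\le C_0g$ whenever $\rho\ge1$. Hence $\rho\le C_0$; this is the damping argument of Zlotnik \cite{Zlotnik}. For $f=\log\rho$ and $i,j\ge1$,
\begin{align*}
DY_if&=-\frac{\gamma q}\nu Y_if-Y_i\tr R,\\
DY_jY_if&=-\frac{\gamma q}\nu\big(Y_jY_if+\gamma\,Y_jf\,Y_if\big)-Y_jY_i\tr R .
\end{align*}
Since $q\ge0$, the first equation bounds $Y_if$. In the second, the same factor $q$ multiplies the damping and the quadratic term. Thus
\[
|Y_jY_if|\le|Y_jY_if|_{\tau=0}+\gamma\sup|Y_jf\,Y_if|+C_0\int_0^\infty g .
\]
Words containing $Y_0=\vt D$ are bounded directly from the equations, because $\vt g\le C_0$. Together with \eqref{gradN}, this proves \eqref{pt1}. The identity $\J|\xi|=\rho_0e^{\ell-\log\rho}$ and the bound $|A|\le C_0(1+g)$ give \eqref{pt2}.

Integrating \eqref{boot} in time gives
\begin{equation}\label{close}
\|X-r(\tau)\,\mathrm{id}\|_{C^1(\partial\Omega)}\le C\eta,
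\end{equation}
where $C$ depends only on $\Omega$. Extend $X|_{\partial\Omega}-r(\tau)\,\mathrm{id}$ to $\R^d$ with Lipschitz constant $O(\eta)$. For small $\eta_0$ we obtain a uniformly bi-Lipschitz map $\Psi$ of $\R^d$ that agrees with $X$ on $\partial\Omega$. The maps $X$ and $\Psi$ have the same degree on $\Omega$, so $\Omega(\tau)=\Psi(\Omega)$.

By \eqref{visc}, $S(H):H\ge c|H+H^T|^2$. Apply Korn's inequality on $\Omega$ to $(z-Hx)\circ\Psi$, where $H$ is the mean over $\Omega$ of the skew part of $(\nabla z)\circ\Psi$. Since $\nabla\Psi=r\Id+O(\eta)$, the errors can be absorbed. We find a rigid motion $z_0$ with
\[
\|z-z_0\|_{H^1}^2\le C_0\int S(\nabla z):\nabla z .
\]
The domain is uniformly bounded, $\rho\le C_0$ and $\int\rho\ge c$. Hence $\|z_0\|_{H^1}^2\le C_0\int\rho|z_0|^2$ for all rigid motions. Writing $\int\rho|z_0|^2=\int\rho z_0\cdot z-\int\rho z_0\cdot(z-z_0)$ gives \eqref{korn}.
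\end{proof}

In particular, $\J$, $\rho$, $\eps$, $\vt$ and $m$ are uniformly comparable to constants on each cube. We also have
\begin{equation}\label{linf}
|\Gamma|\le C_0g,\qquad|\nabla w|\le C_0(1+g),\qquad\sum_{|I|\le2}\big(|Y^Iw|+|Y^I\nabla w|+m|Y^Iw|\big)\le C_0\vt^{-1/2}.
\end{equation}

\subsection{Energy and dissipation estimates}

In this subsection, integrals and norms are taken over $\Omega(\tau)$. For $\Lambda>0$, put $W=\vt^{-2b}e^{-2\Lambda\tau}$, $\mathcal E_{-1}=0$ and
\[
\mathcal E_k=\sum_{|I|\le k}\int_0^T\!\!\int W\big(|Y^I\nabla w|^2+(1+m^2)|Y^Iw|^2+\vt^{-1}|Y^I\tU|^2\big)dx\,d\tau .
\]
These quantities are finite by \eqref{reg}, which gives $Y^I\tU=O(\tau^{2/3})$ near $\tau=0$.

\begin{proposition}\label{energy}
There are $c_*,\Lambda>0$ such that, if $\delta$ is small and \eqref{boot} holds, then
\begin{gather}
\|\rho(\tau)-1\|_{L^2}^2+\int_\tau^T\|v\|_{H^1}^2d\tau'\le C_0e^{-2c_*\tau}\qquad(0\le\tau\le T),\label{decay}\\
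\mathcal E_k\le C_k\qquad\text{for every }k\ge0.\label{growth}
\end{gather}
In particular, $\Lambda$ does not depend on $k$.
\end{proposition}

We first analyze the differentiated equations. A \emph{coefficient} is a product of bounded factors of the following kinds: entries of $N,M,M'$; the function $q$; derivatives $Y^IU|_{\tau=0}$ with $|I|\ge1$; polynomials in $\vt$ and $X$; and derivatives of $v_0$ evaluated at $X$. Let $\PP_n$ denote any finite sum of monomials
\[
(\text{coefficient})\cdot Y^{I_1}\tU\cdots Y^{I_p}\tU,\qquad p\ge0,\quad|I_i|\ge1,\quad\sum_i|I_i|\le n .
\]
Since $Yq=\gamma qY\log\rho$, each $Y_i$ and each $Z_i$ maps $\PP_n$ into $\PP_{n+1}$.

For $k\ge1$, a \emph{remainder of order $k$} is a term
\[
P\,Y^Jf\quad(f=1,\ w\text{ or }\nabla w),\qquad mP\,Y^Jw,\qquad\text{or}\quad\vt^{-1/2}P\quad(\text{with }p\ge1),
\]
where $P$ is a monomial as above, the total number of conormal derivatives is at most $k+1$, and no factor carries more than $k-1$ of them. A remainder of order $0$ is a coefficient. We write $\rr_k$ for any finite sum of absolute values of remainders of order $k$. Apply Lemma \ref{product} on each cube, using \eqref{pt1} and \eqref{linf}. Then multiply by the weights and sum over the cubes. This gives
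\begin{equation}\label{rem}
\int_0^TW\|\rr_k\|_{L^2}^2d\tau\le C_k(1+\mathcal E_{k-1}).
\end{equation}
The relations $Z=MY$ and $Y=M'Z$ convert $Z$-words of length $k$ into $Y$-words with the zeros in the same positions, and conversely. The error terms are of the form $\PP_{k-|J|}Y^Jf$ with $1\le|J|<k$.

The function $w$ solves
\[
\eps\rho Dw=\Div\sigma+\eps\rho h,\qquad h=c_1v+c_2x-(\nabla v_0)v .
\]
Repeated use of Lemma \ref{commute} gives equations
\begin{equation}\label{eqI}
\eps\rho DZ^Iw=\Div G_I+\eps\rho h_I .
\end{equation}
Write $|Z^kf|=\sum_{|J|=k}|Z^Jf|$. For $I=(i_1,\dots,i_k)$, let
\[
U_I=\sum_j|Z^{(j,i_2,\dots,i_k)}\tU|,
\]
where $j=0$ if $i_1=0$, and $j$ runs over $1,\dots,d+1$ otherwise. Put $U_\emptyset=0$. This sum has at most $d+1$ terms, and each of its words has $\#I$ zeros.

\begin{lemma}\label{structure}
Assume \eqref{boot}, and let $|I|=k\ge0$. Then
\begin{align}
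|\nabla Z^Iw-Z^I\nabla w|+|G_I-S(\nabla Z^Iw)|&\le C_0(1+g)U_I+\rr_k,\label{s1}\\
|DZ^I\tU|&\le C_0\big(|\nabla Z^Iw|+|Z^Iw|+(1+g)U_I\big)+C_kg|Z^k\tU|+\rr_k,\label{s2}
\end{align}
and
\begin{equation}\label{s3}
\begin{aligned}
|h_I|\le{}&\frac{C_k}\vt\sum_{|J|=k,\ \#J=\#I+1}|Z^Jw|+C_k(1+g)|Z^kw|\\
&+C_k\Big(1+\frac{g}{\vt m}\Big)|Z^k\tU|+\frac{\rr_k}{\vt m}.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{s4}
\Big|\int\rho Z^Iw\Big|+\Big|\int\rho\,x\wedge Z^Iw\Big|\le\|\rr_k\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is immediate from \eqref{cons} and the equations. Let $k\ge1$.

Put $\nabla Z_0:=\vt\nabla v$, so that $[\nabla,Z_i]f=\nabla f\,\nabla Z_i$ for all $i\ge0$. Use \eqref{gradN} for $i\ge1$, and use $\vt A=Z_0E+\vt(q-1)N\otimes N/\nu$ for $i=0$. In both cases
\begin{equation}\label{gradZ}
\nabla Z_i=\sum_j\PP_0Z_j\tU+\PP_0,\qquad\text{where }j=0\text{ if and only if }i=0 .
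\end{equation}
Likewise, $\vt\Gamma$ and $a_i:=Z_i\log\rho+\Div Z_i$ belong to $\PP_1$.

By Lemma \ref{commute} and induction, $G_I-Z^I\sigma$ is a sum of terms $\PP_{k-|J|}Z^J\sigma$ with $|J|<k$. A factor with $k$ derivatives occurs in only one way: the letters $i_2,\dots,i_k$ all fall on $Z_j\tU$ in the matrix $\nabla Z_{i_1}$ that multiplies $\sigma$. The resulting terms are bounded by $C_0|\sigma|U_I$, and all other terms are remainders. The same argument applies to $[\nabla,Z^I]w$. Also, $\sigma-S(\nabla w)$ is a fixed smooth function of $(X,\log\rho)$, and $Z^I(U|_{\tau=0})\in\PP_{k-1}$. So
\[
|Z^I\sigma-S(Z^I\nabla w)|\le C_0|Z^I\tU|+\rr_k .
\]
This proves \eqref{s1}.

By \eqref{ode1} and \eqref{ode2}, $DU$ is an affine function of $(w,\nabla w)$. Its coefficients are fixed smooth functions of $(X,N,M,M',\log\rho)$. Hence
\[
|Z^IDU|\le C_0\big(|Z^I\nabla w|+|Z^Iw|+(1+g)|Z^I\tU|\big)+\rr_k .
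\]
We commute $D$ with $Z^I$ using
\[
DZ_0f=Z_0Df+\vt'Df,\qquad DZ_if=Z_iDf+\sum_j\Gamma_{ij}Z_jf\quad(i\ge1).
\]
The terms with $\vt'$ are of order $k-1$. In the terms with $\Gamma=\PP_0\nabla w+\PP_0$, the matrix $\Gamma$ receives at most $k-1$ derivatives. If it receives at least one, the term is a remainder. If it receives none, the term is bounded by $C_0g|Z^k\tU|$. Together with \eqref{s1}, this proves \eqref{s2}.

By induction, $h_I$ is a sum of an element of $\PP_k$ and of terms $\vt^{-1}\PP_nY^Jw$ with $n\le k$, $|J|\le k$ and $n+|J|\le k+1$. The terms with $k$ derivatives on $w$ are of three kinds:
\begin{itemize}
\item $\PP_0Z^Iw$, which comes from $Z^Ih$;
\item $\Gamma_{ij}Z^Jw$, which comes from $[D,Z_i]$;
\item $a_i\vt^{-1}Z^Jw$, which comes from $a_iD=a_i\vt^{-1}Z_0$. Here a spatial letter of $I$ has been replaced by $0$.
\end{itemize}
A term with $k$ derivatives on $\tU$ has at most one on $w$, and $m\sum_{|J|\le1}|Y^Jw|\le g$ by \eqref{boot}. All other terms become remainders after multiplication by $\vt m=(\eps\rho\vt)^{1/2}$. This proves \eqref{s3}.

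For \eqref{s4}, suppose first that $I$ contains a spatial letter. Convert $Z^I$ into $Y$-words. Since $Y_0$ commutes with the $Y_i$, we may assume that a spatial letter acts first. As $Y_iw=\PP_0\nabla w$ for $i\ge1$, we get $|Z^Iw|\le\rr_k$.

It remains to treat $Z^I=Y_0^k$. The function $Y_0^k(v_0(X))=Y_0^{k-1}(\vt(\nabla v_0)v)$ is bounded by $\rr_k$, so we may replace $w$ by $v$. Differentiating \eqref{cons} gives $\int\rho Y_0^kv=0$ and
\[
\int\rho\,x\wedge Y_0^kv=-\sum_{j=1}^k\binom kj\int\rho\,Y_0^jX\wedge Y_0^{k-j}v .
\]
For $j<k$ the integrand is bounded by $\rr_k$. For $j=k$ the same holds, because $|Y_0^kX|=|Y_0^{k-1}(\vt v)|\le\vt\rr_k$ and $\vt|v|\le C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We start with \eqref{decay}. Let
\[
\Upsilon(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1},
\]
which is comparable to $(\rho-1)^2$ on $[0,C_0]$. Test \eqref{resc} with $v$, and use \eqref{cons} and \eqref{korn}. For small $\delta$,
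\begin{equation}\label{basic}
\frac d{d\tau}\int\Big(\frac\eps2\rho|v|^2+\Upsilon(\rho)\Big)+c\|v\|_{H^1}^2\le C_0\eps^2 .
\end{equation}
As in \cite{Lions}, we next test with $\psi=\nabla\Delta^{-1}f$, where $f=(\rho-1)\mathbf 1_{\Omega(\tau)}$. This is admissible because test functions are not subject to a boundary condition. We have
\[
\partial_\tau f+\Div(fv)=-\mathbf 1_{\Omega(\tau)}\Div v\quad\text{in }\R^d,
\]
and $f$ is bounded with uniformly bounded support. The Calder\'on--Zygmund and Sobolev inequalities give
\[
\|\psi\|_{H^1}\le C_0\|f\|_{L^2},\qquad\|\nabla\psi\|_{L^4}\le C_0,\qquad\|D\psi\|_{L^2}\le C_0\|v\|_{H^1}.
\]
Since $(q-1)(\rho-1)\ge(\rho-1)^2$, we obtain
\begin{equation}\label{press}
\frac12\|\rho-1\|_{L^2}^2\le\frac d{d\tau}\int\eps\rho v\cdot\psi+C_0\big(\|v\|_{H^1}^2+\eps^2\big).
\end{equation}
Add a small multiple of \eqref{press} to \eqref{basic}. This yields a functional $\mathcal L$, comparable to $\eps\|\sqrt\rho v\|_{L^2}^2+\|\rho-1\|_{L^2}^2$, with
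\[
\mathcal L'+c(\mathcal L+\|v\|_{H^1}^2)\le C_0\eps^2 .
\]
As $\eps$ decays exponentially, \eqref{decay} follows.

We turn to \eqref{growth}. Fix $k$, and for $L\ge1$ put
\[
\mathsf e=\sum_{|I|=k}L^{\#I}\int\big(\eps\rho|Z^Iw|^2+|Z^I\tU|^2\big),\qquad\mathsf d=\sum_{|I|=k}L^{\#I}\|Z^Iw\|_{H^1}^2 .
\]
Test \eqref{eqI} with $Z^Iw$, multiply \eqref{s2} by $|Z^I\tU|$, and sum with the weights $L^{\#I}$. The term with $\eps'$ has a favorable sign. By \eqref{korn} and \eqref{s4}, the viscous terms control $c\,\mathsf d$ up to $\|\rr_k\|_{L^2}^2$, with $c$ independent of $k$ and $L$. The definition of $U_I$ gives
\[
\sum_{|I|=k}L^{\#I}\|U_I\|_{L^2}^2\le(d+1)^2\,\mathsf e .
\]
Therefore \eqref{s1}, \eqref{s2} and the transport of the measure $dx$ contribute at most
\[
\frac c4\mathsf d+\big(C_0(1+g^2)+C_{k,L}\,g\big)\mathsf e+C_{k,L}\|\rr_k\|_{L^2}^2 .
\]
The four terms of \eqref{s3} contribute at most
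\begin{gather*}
\frac{C_k}{\sqrt L}\,\frac{\mathsf e}\vt,\qquad\frac c4\mathsf d+C_{k,L}(\eps+g)\mathsf e,\\
C_{k,L}\big(\sqrt\eps+\vt^{-1/2}g\big)\mathsf e,\qquad\frac b2\,\frac{\mathsf e}\vt+C_{k,L}\|\rr_k\|_{L^2}^2,
\end{gather*}
respectively. Choose $L=L(k)$ so that $C_k/\sqrt L\le b/2$. We arrive at
\begin{equation}\label{diffineq}
\mathsf e'+\frac c2\mathsf d\le\Big(C_0+\frac b\vt+g_k\Big)\mathsf e+C_k\|\rr_k\|_{L^2}^2,\qquad\int_0^\infty g_k\,d\tau\le C_k .
\end{equation}
Every constant in front of $\mathsf e$ that depends on $k$ now multiplies an integrable function of time.

Take $\Lambda=C_0+1$, with $C_0$ from \eqref{diffineq}. Since $-W'/W=2b/\vt-2b+2\Lambda$,
\[
(W\mathsf e)'+W\Big(\frac b\vt\mathsf e+\frac c2\mathsf d\Big)\le g_kW\mathsf e+C_kW\|\rr_k\|_{L^2}^2 .
\]
The integral $\int_0^TW\mathsf e/\vt$ is finite, so $W\mathsf e\to0$ along some sequence $\tau\to0$. Gronwall's inequality and \eqref{rem} give
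\[
\int_0^TW(\mathsf e/\vt+\mathsf d)\,d\tau\le C_k(1+\mathcal E_{k-1}).
\]
Convert back to $Y$-words, using \eqref{s1}, \eqref{rem} and $(1+g)^2\le C_0/\vt$. We obtain $\mathcal E_k\le C_k(1+\mathcal E_{k-1})$, and \eqref{growth} follows by induction.
\end{proof}

\subsection{Pointwise decay}

\begin{proposition}\label{improve}
There is $\kappa_0>0$ such that, if $\delta$ is sufficiently small in terms of $\eta$ and \eqref{boot} holds, then $\mathcal G\le\eta g/2$ on $(0,T]$. Moreover, for every word $I$,
\begin{equation}\label{allorders}
\|Y^I(R,v)(\tau)\|_{L^\infty}\le C_I\,\vt^{-b}e^{-\kappa_0\tau},\qquad0<\tau\le T .
\end{equation}
\end{proposition}

The proof uses two lemmas. The norms $\|\cdot\|_k$, $|\cdot|_k$, $\|\cdot\|_*$ and $[\,\cdot\,]$ refer to the window that ends at $\tau$.

\begin{lemma}\label{ends}
Under the assumptions of Proposition \ref{energy}, there is $\kappa_0>0$ such that, for every $j$,
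\begin{align}
|R|_j+|v|_j+\sum_{|I|\le j}|mY^Iw|_0&\le C_j\tau^{-b+2\theta}&&\text{if }\tau\le1,\label{short}\\
|R|_j+|v|_j+\sum_{|I|\le j}|mY^Iw|_0&\le C_je^{-\kappa_0\tau}&&\text{if }\tau\ge1.\label{long}
\end{align}
Also, $\|R\|_*+\|v\|_*$ is bounded when $\tau$ stays in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $R=\PP_0\nabla w+\PP_0$ and $v=w+\PP_0$. By \eqref{growth} and \eqref{rem},
\begin{equation}\label{Rhigh}
\sum_{|I|\le k}\int_0^T\!\!\int W|Y^I(R,v,\nabla v)|^2dx\,d\tau\le C_k .
\end{equation}
Since $\Div\sigma=\eps\rho(\vt^{-1}Y_0w-h)$, \eqref{gradR} and \eqref{pt1} give
\begin{equation}\label{RH1}
|\nabla R|\le C\Big(\frac{\eps\rho}\vt|Y_0w|+|w|+\sum_i|Y_i\nabla v|+1\Big).
\end{equation}

Let $\tau\le1$. By \eqref{pt2}, Eulerian and Lagrangian norms are then equivalent. On the window, $d\tau$ is comparable to $\tau\,ds$. So \eqref{growth}, \eqref{Rhigh} and \eqref{RH1} give
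\[
\|R\|_k+\|w\|_k+\|w\|_*\le C_k\tau^{b-1/2},\qquad\|R\|_*\le C\tau^{b-1},\qquad\sqrt\eps\|\sqrt{\rho_0}w\|_0\le C\tau^b,
\]
and $v$ satisfies the same first bound as $w$. By \eqref{int2}, $|R|_j+|v|_j\le C_j\tau^{b-3/4}$. By \eqref{int3}, $|mY^Iw|_0\le C\tau^{-1/2+3\theta}$. Since $b-\frac34\ge-\frac12+3\theta=-b+2\theta$, this proves \eqref{short}.

Let $\tau\ge1$. By \eqref{pt2}, passing between Eulerian and Lagrangian norms costs a factor $C_0e^{C_0\tau}$. So \eqref{growth}, \eqref{Rhigh} and \eqref{RH1} give $\|(R,v)\|_*+\|(R,v)\|_k\le C_ke^{\Lambda_1\tau}$, with $\Lambda_1$ independent of $k$. By \eqref{int2},
\begin{equation}\label{crude}
|R|_j+|v|_j\le C_je^{\Lambda_1\tau}\quad\text{for every }j .
\end{equation}
Next, interpolate between \eqref{decay} and \eqref{Rhigh}, using the first inequality of \eqref{int1} with the measure $dx=\J dy$. On the window,
\[
\sum_i\|Y_i(v,\nabla v)\|_{L^2(dx\,d\tau)}\le C_ke^{-c_*(1-1/k)\tau+\Lambda\tau/k}\le C
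\]
for one large $k$. By \eqref{RH1} and \eqref{decay}, on the same window,
\begin{equation}\label{mid}
\|\nabla(R,v)\|_{L^2(dx\,d\tau)}\le C,\qquad\|(R,v)\|_{L^2(dx\,d\tau)}\le Ce^{-c_*\tau}.
\end{equation}

We now use a trace inequality that does not deteriorate as the layer collapses. Let $N'$ consist of the first $d$ components of $N$, and let $\chi=\min(\phi/r,1)$. Since $|\xi|=N'\cdot\nabla\phi+N_{d+1}\phi$ and $N'\cdot\nabla\phi\ge0$,
\[
r^{-1}|\xi|\mathbf 1_{\{\phi<r\}}\le N'\cdot\nabla\chi+1 .
\]
By \eqref{pt2}, $dy$ is comparable to $|\xi|\,dx$. The function $\chi$ vanishes on the boundary, and $\Div N'$ is bounded. Integration by parts therefore gives
\[
\frac1r\int_{\{\phi<r\}}|f|^2dy\le C\int_{\Omega(\tau)}\big(|f|^2+|\Div(|f|^2N')|\big)dx\le C\|f\|_{L^2(\Omega(\tau))}\|f\|_{H^1(\Omega(\tau))}.
\]
With \eqref{mid}, this yields $[R]+[v]\le Ce^{-c_*\tau/2}$. Combine this with \eqref{crude} through the second inequality of \eqref{int1}, taking $k$ large in terms of $j$. We get
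\[
|R|_j+|v|_j\le C_je^{-c_*\tau/4}.
\]
Then every $Y^IX$ is bounded, and so is every $Y^Iw$. Hence $|mY^Iw|_0\le C\sqrt\eps$, which decays exponentially. This proves \eqref{long}. The bound on $\|R\|_*+\|v\|_*$ was obtained along the way.
\end{proof}

\begin{lemma}\label{compare}
Assume \eqref{boot} and fix $T_1<\infty$. If $\delta$ is small in terms of $T_1$, then
\[
\int_0^{\min(T,T_1)}\big\|(R-\bar R,\,v-\bar v)\big\|_{L^2(\Omega)}^2d\tau\le C(T_1)\,\delta^2 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $T_1$. Let $z=v-\bar v$, as a function of $y$. By \eqref{pt2} and Lemma \ref{reference}, $\nabla_yX$ and $\nabla_y\bar X$ stay in a compact set of matrices with positive determinant. Hence
\[
\sigma\operatorname{cof}\nabla_yX-\bar\sigma\operatorname{cof}\nabla_y\bar X=S(\nabla_xz)\operatorname{cof}\nabla_yX+O\big(|\nabla_y(X-\bar X)|+|\rho_0-\bar\rho_0|\big).
\]
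By \eqref{cons} and Lemma \ref{reference},
\[
\int\rho_0z\,dy=-\int(\rho_0-\bar\rho_0)\bar v\,dy,\qquad\int\rho_0X\wedge z\,dy=-\int\rho_0(X-\bar X)\wedge\bar v\,dy .
\]
Test the difference of the two momentum equations with $z$, and use \eqref{korn} and $\eps\le\delta^2$. This gives
\[
\frac d{d\tau}\int\eps\rho_0|z|^2dy+c\|z\|_{H^1(\Omega)}^2\le C\big(\|X-\bar X\|_{H^1(\Omega)}^2+\delta^2\big).
\]
Since $X-\bar X=X_0-\mathrm{id}+\int_0^\tau z$, Gronwall's inequality gives
\[
\sup\|X-\bar X\|_{H^1(\Omega)}^2+\int\|z\|_{H^1(\Omega)}^2d\tau\le C\delta^2 .
\]
Finally, $|R-\bar R|\le C(|\nabla_yz|+|\nabla_y(X-\bar X)|+|\rho_0-\bar\rho_0|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{improve}]
Estimate \eqref{allorders} follows from Lemma \ref{ends}. By that lemma and \eqref{refdecay}, $\mathcal G/g\le C\tau^{2\theta}$ for $\tau\le1$, and $\mathcal G/g$ is exponentially small for large $\tau$. So there are $0<\tau_1<T_1<\infty$, depending on $\eta$ but not on $\delta$ or $T$, such that
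\[
\mathcal G\le\eta g/2\quad\text{on }(0,T]\setminus[\tau_1,T_1].
\]
Let $\tau\in[\tau_1,T_1]$ with $\tau\le T$, and put $f=(R-\bar R,v-\bar v)$. By Lemmas \ref{reference} and \ref{ends}, $\|f\|_*+\|f\|_{20}\le C$. By Lemma \ref{compare}, $\|f\|_0\le C\delta$. The constants now depend on $\tau_1$ and $T_1$. Then \eqref{int1} and \eqref{int2} give $|f|_2\le C\delta^{1/4}$. Also, $m|Y^Iw|\le C\sqrt\eps\le C\delta$ for $|I|\le2$. Hence $\mathcal G\le\eta g/2$ on this interval too, if $\delta$ is small.
\end{proof}

\subsection{Continuation and the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eta\le\eta_0$. Choose $\delta$ as in Proposition \ref{improve}. The function $\mathcal G$ is continuous on $(0,T^*)$, and \eqref{boot} holds for small $T$. By Proposition \ref{improve}, \eqref{boot} and \eqref{allorders} hold for all $T<T^*$.

Suppose that $T^*<\infty$. Differentiate \eqref{ode1}, \eqref{ode2} and $D\mathbb F=A\mathbb F$. Each resulting equation is linear in its highest derivative, with coefficients that are integrable on $(0,T^*)$. By \eqref{allorders} and induction on $|I|$, all $Y^I\nabla_yX$ and $Y^I\nabla_yv$ are bounded on $[T^*/2,T^*)$.

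By Proposition \ref{point}, Korn's inequality holds uniformly on $\Omega(\tau)$. These domains are uniformly bi-Lipschitz images of $\Omega$, so their interior distance is uniformly comparable to the Euclidean distance. Together with \eqref{pt2}, this shows that the maps $X(\cdot,\tau)$ are uniformly bi-Lipschitz for $\tau<T^*$.

We can therefore restart Proposition \ref{local} at any $\tau\in[T^*/2,T^*)$, with an existence time bounded below. By uniqueness, the new solution agrees with the old one where both are defined. This extends the regular solution beyond $T^*$, a contradiction. Hence $T^*=\infty$.

Since $DX=v$, \eqref{allorders} shows that $Y^IX$ converges uniformly, at the rate $e^{-\kappa_0\tau}$, for every spatial $I$. Call the limit $X_\infty$. As $e^\tau=a^\zeta$, this is \eqref{asy1} for a suitable $\kappa>0$. The bounds \eqref{asy2} follow from \eqref{pt1} and \eqref{decay}. The bounds \eqref{asy3} follow from $u=a'(x+\zeta v)$, $a'/a\le1/(d\gamma t)$, \eqref{pt1} and \eqref{allorders}.

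Let $\tau\to\infty$ in \eqref{close}, and replace $\eta$ by a smaller number at the outset. This gives \eqref{asy4} and shows that $X_\infty|_{\partial\Omega}$ is an embedding. It is smooth by \eqref{asy1}. Finally, by \eqref{decay},
\[
|\Omega_\infty|=\lim_{\tau\to\infty}|\Omega(\tau)|=\int_\Omega\rho_0\,dy-\lim_{\tau\to\infty}\int_{\Omega(\tau)}(\rho-1)\,dx=\int_\Omega\rho_0\,dy .\qedhere
\]
\end{proof}

\end{document}
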